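\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\gp}{\mathrm{gp}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Log flat torsors over singular bases and tameness along curves}
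\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gillibert and Zhao showed that a torsor under a finite flat group scheme $G$, given on the complement of a normal crossing divisor in a regular scheme, extends to a tame cover exactly when it extends to a log flat torsor. We prove that this holds for any open subset of any noetherian scheme once a blow-up of the boundary is allowed, and that both conditions can be tested on valuation rings. Over an excellent log regular base no blow-up is needed, and it is enough to test curves. For varieties and arithmetic schemes one may even restrict to curves whose contact with the boundary has order at most $1+|G|/p^2$, where $p$ is the residue characteristic. This bound is sharp.
\end{abstract}


\section{Introduction}

Let $X$ be a noetherian scheme, $U\subseteq X$ an open subscheme, $G$ a finite flat group scheme of order $N$ over $X$, and $t$ an fppf $G$-torsor over $U$. How can one recognize that $t$ is tamely ramified along $X\setminus U$?

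By a \emph{model} of $t$ we mean a finite $X$-scheme $Y$ with an action of $G$ and an equivariant isomorphism $Y_U\simeq t$. It is \emph{tame} if its inertia groups at geometric points are linearly reductive, that is, if $[Y/G]$ is a tame stack \cite[Thm.~3.2]{aov}. A \emph{tame $G$-cover} is a flat tame model with $Y/G=X$.

Suppose that $X$ is regular and that $X\setminus U$ is a normal crossing divisor. Gillibert and Zhao \cite[Thm.~1.1]{gz} proved that $t$ extends to a tame $G$-cover if and only if it extends to a log flat torsor. They also showed that this torsor is unique, and that its underlying scheme is the initial tame cover. Mehidi has since treated log regular bases, first for linearly reductive $G$ \cite{meh1}, then for maps to arbitrary proper tame stacks \cite{meh2}. The latter work extends the valuative criterion of Bresciani and Vistoli \cite{brv}; see also \cite{jeon}.

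For constant groups there is a second line of work. Kerz and Schmidt \cite{ks}, following Wiesend, showed that tameness of an \'etale cover along a divisor can be read on curves. Valuative criteria were given by Kato and Saito \cite[\S2.4]{kas}. H\"ubner and Temkin \cite{ht} recently proved that tameness on curves implies tameness at all valuations, and constructed tame compactifications of such covers.

This leaves two questions.
\begin{enumerate}
\item What remains of the comparison with log flat torsors when nothing is assumed about the singularities of $X$ and of $X\setminus U$?
\item For a general $G$, can the existence of a log flat extension be read on curves? If so, which curves are needed?
\end{enumerate}

To answer the first one we need some terminology. A \emph{$U$-admissible blow-up} is a blow-up whose center is disjoint from $U$. An \emph{admissible pair} $(X',\bD')$ consists of such a blow-up $X'\to X$ and a finite family $\bD'$ of effective Cartier divisors on $X'$ whose supports have union $X'\setminus U$. These divisors may be singular or non-reduced, and may share components. They define a log scheme $X'(\log\bD')$. A \emph{test ring} is a valuation ring $V$ with a morphism $\Spec V\to X$ sending the generic point $\Spec K$ into $U$. We say that $t$ is \emph{tame at $V$} if $t_K$ is the generic fiber of a finite flat $V$-scheme on which $G$ acts with linearly reductive inertia groups. Otherwise $t$ is \emph{wild at $V$}.

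\begin{theorem}
\label{thmA}
Let $X$ be any noetherian scheme and $U$ any open subscheme. The following are equivalent:
\begin{enumerate}
\item[$(i)$] $t$ is tame at every test ring;
\item[$(ii)$] $t$ has a tame model over some $U$-admissible blow-up of $X$;
\item[$(iii)$] $t$ extends to a tame $G$-cover of some $U$-admissible blow-up of $X$;
\item[$(iv)$] $t$ extends to a log flat $G$-torsor $t^{\log}$ over $X'(\log\bD')$, for some admissible pair $(X',\bD')$.
\end{enumerate}
Any two extensions as in $(iv)$ become uniquely isomorphic over a common refinement (Definition~\ref{def:refine}). For every model $Y$ of $t$ over $X'$, there is a refinement over which the underlying scheme of the pull-back of $t^{\log}$ has a unique equivariant $X'$-morphism to $Y$ extending the identity of $t$.
\end{theorem}

The blow-up cannot be avoided, even when $X$ is a smooth complex surface and $t$ extends to a tame $G$-cover of $X$ (Example~\ref{ex:cusp}).

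We turn to the second question. A \emph{branch} at a point $z\in X$ is a local ring, at a maximal ideal, of the normalization of $\cO_{X,z}/\fq$, where $\fq$ is a prime lying in $U$ with $\dim\cO_{X,z}/\fq=1$. It is a discrete valuation ring and a test ring. Its \emph{order of contact} with a Cartier divisor is the normalized valuation of a local equation.

\begin{theorem}
\label{thmB}
Let $X$ be a noetherian log regular log scheme, $U$ the locus where its log structure is trivial, and $D$ the reduced complement of $U$. The following are equivalent:
\begin{enumerate}
\item[$(i)$] $t$ extends to a log flat $G$-torsor over $X$;
\item[$(ii)$] $t$ has a tame model over $X$;
\item[$(iii)$] $t$ is tame at $\cO_{X,\eta}$ for every generic point $\eta$ of $D$.
\end{enumerate}
The extension is then unique, and its underlying scheme is initial among all models of $t$. If $X$ is excellent, these conditions are equivalent to:
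\begin{enumerate}
\item[$(iv)$] $t$ is tame at every branch at a closed point of $X$.
\end{enumerate}
If $X$ is excellent and Jacobson, for instance of finite type over a field or over $\Z$, they are also equivalent to:
\begin{enumerate}
\item[$(v)$] for every closed point $z\in D$ of residue characteristic $p>0$ at which $X$ and $D$ are regular, $t$ is tame at the branches at $z$ whose order of contact with $D$ is at most $1+N/p^2$.
\end{enumerate}
\end{theorem}

The point of this theorem lies in $(iv)$ and $(v)$, which are new already in the setting of \cite{gz}. The equivalence of $(i)$ and $(ii)$, and the uniqueness, follow from \cite{meh1,meh2}. For constant $G$, the equivalence with $(iii)$ is the log purity theorem of Fujiwara--Kato and Mochizuki \cite[Thm.~3.3]{moc}, and the criterion $(iv)$ goes back to \cite{ks}.

The bound in $(v)$ is sharp. For every $p$ and every multiple $N$ of $p^2$, Example~\ref{ex:sharp} gives a torsor on the complement of a line in the plane which has no log flat extension, although it is tame on every curve with contact of order at most $N/p^2$. In particular, transversal curves do not detect wild ramification.

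The two theorems combine as follows.

\begin{corollary}
\label{corC}
If $X$ is excellent of dimension at most $3$, the conditions of Theorem~\ref{thmA} hold if and only if $t$ is tame at every branch at a closed point of $X$.
\end{corollary}

The dimension restriction in this corollary comes from resolution of singularities, and we have not been able to remove it. For \'etale covers of varieties this is done in \cite{ht}.

The reduction to cyclic subgroups used in \cite{ks} is not available for group schemes. We work instead with the vector bundle attached to $t$ by the regular representation, and show that tameness at a valuation amounts to the existence of an orthogonal basis of this bundle.

The paper is organized as follows. Section~\ref{sec:log} explains how an orthogonal basis produces a log flat torsor. Section~\ref{sec:val} relates such bases to tameness over a valuation ring, and attaches to a wild torsor an obstruction that can be specialized. Theorem~\ref{thmA} is proved in section~\ref{sec:general}, and the results on curves in section~\ref{sec:curves}.


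\section{Log flat torsors}
\label{sec:log}

Log schemes are fine and saturated, with noetherian underlying scheme. ``Log flat'' refers to Kato's Kummer log flat topology \cite{kato2}. Finite morphisms of stacks are understood to be representable.

\subsection{Root stacks}

We write $\sqrt[n]{X}$ for the $n$-th root stack of a log scheme $X$ \cite{bov}. If $X=\Spec A$ has a chart $P\to A$ with $P$ sharp, then
\begin{equation}
\label{eq:chart}
\sqrt[n]{X}=[\Spec S/\Delta],\qquad S=A\otimes_{\Z[P]}\Z[\tfrac1nP],
\end{equation}
where $\Delta$ is diagonalizable with character group $\frac1nP^{\gp}/P^{\gp}$.

Log flat $G$-torsors over $X$ are equivalent to fppf $G$-torsors over the infinite root stack, and each of them comes from a torsor $T$ over some $\sqrt[n]{X}$; see \cite[Thm.~6.16]{tv} and \cite[Thm.~4.7, Prop.~4.8]{meh1}. In the chart \eqref{eq:chart}, the log flat torsor is obtained by descending $T_S$ along the log flat $\Delta$-torsor $\Spec S\to X$. It is representable and finite over $X$ \cite[Thm.~2.1]{gz}. Since $\cO$ is a log flat sheaf \cite[\S3]{kato2}, its underlying scheme $\Omega(T)$ is the relative spectrum of the direct image of $\cO_T$ on $X$.

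By \cite[Prop.~2.3, Prop.~3.2, Cor.~3.4]{gz}, the inertia groups of $\Omega(T)$ are diagonalizable, $\Omega(T)/G=X$, and $\Omega(T)$ is flat over $X$ if the stalks of $\overline{M}_X$ are free.

\begin{lemma}
\label{lem:formal}
Assume that $U$ is the trivial locus of the log structure and is schematically dense in all the $\sqrt[n]{X}$. Let $T,T'$ be torsors over $\cR=\sqrt[n]{X}$ extending $t$, and let $Y$ be a model of $t$. The stacks $\underline{\mathrm{Isom}}^G(T,T')$ and $\underline{\mathrm{Hom}}^G(T,Y_{\cR})$ are finite over $\cR$ and have canonical sections over $U$.

If the first section extends over $\cR$, then $T$ and $T'$ define uniquely isomorphic log flat extensions of $t$. If the second one extends, there is a unique morphism of models $\Omega(T)\to Y$.
\end{lemma}

\begin{proof}
Locally for the fppf topology on $\cR$, the two stacks are pull-backs of $G$ and $Y$, hence they are finite. An equivariant map $T\to Y$ factors through $\Omega(T)$ because $Y$ is affine over $X$. In both cases, uniqueness follows from separatedness and schematic density.
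\end{proof}

Now let $X$ be log regular, with trivial locus $j:U\to X$. We use the following facts from \cite{kato} and \cite[\S2]{niz}. The scheme $X$ is normal, $U$ is dense, and $M_X^{\gp}=j_*\cO_U^\times$. The scheme $X$ is regular wherever $\overline{M}_X$ is free. A log scheme that is log smooth over $X$ is log regular.

Suppose that $X=\Spec A$ has a chart $P\to A$, and let $P\hookrightarrow Q$ be an injection of sharp fs monoids. Put
\begin{equation}
\label{eq:XQ}
X_Q=\Spec\bigl(A\otimes_{\Z[P]}\Z[Q\oplus P^{\gp}]\bigr),
\end{equation}
where $P$ is embedded diagonally. The cokernel of $P^{\gp}\to Q^{\gp}\oplus P^{\gp}$ is the torsion-free group $Q^{\gp}$. So $X_Q$ is log smooth over $X$, hence log regular. Its ring is graded by $Q^{\gp}$, with $(q,p)$ in degree $q-p$.

\begin{lemma}
\label{lem:normal}
If $X$ is log regular, then $\sqrt[n]{X}$ is normal and $U$ is dense in it. Hence every section over $U$ of a finite morphism $\cZ\to\sqrt[n]{X}$ extends uniquely.
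\end{lemma}

\begin{proof}
For $Q=\frac1nP$, the quotient stack of $X_Q$ by the torus with character group $Q^{\gp}$ is \eqref{eq:chart}. Thus $X_Q$ is a smooth atlas of $\sqrt[n]{X}$.
\end{proof}

\subsection{Refining the boundary}

Root stacks of admissible pairs are usually not normal. We show that the last assertion of Lemma~\ref{lem:normal} nevertheless holds for them after blowing up. Compare Rydh's use of blow-ups and roots for tame Deligne--Mumford stacks \cite{rydh}.

Let $(X,\bD)$ be an admissible pair, with $\bD=(D_1,\dots,D_r)$. Local equations $f_i$ of the $D_i$ give charts $\N^r\to A$ of $X(\log\bD)$. In \eqref{eq:chart} we then have
$$
S=A[T_1,\dots,T_r]/(T_1^n-f_1,\dots,T_r^n-f_r),\qquad \Delta=\mu_n^r .
$$
The root stack is therefore flat over $X$, and $U$ is schematically dense in it. The $T_i$ define effective Cartier divisors $\frac1nD_i$ on it.

\begin{definition}
\label{def:refine}
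A \emph{refinement} of $(X,\bD)$ is an admissible pair $(X',\bD')$ over $X$, together with integers $m_{ij}\geq0$ such that $D_i$ pulls back to $\sum_jm_{ij}D'_j$. The \emph{transform} of $c\in\Z^r$ is the vector $(\sum_ic_im_{ij})_j$.
\end{definition}

A refinement induces morphisms of log schemes and of root stacks. Refinements can be composed \cite[5.1.4]{rg}, and two admissible pairs always have a common one. Adding to $\bD$ an effective Cartier divisor disjoint from $U$, or removing an empty one, is a refinement.

\begin{proposition}
\label{prop:sections}
Let $\cR$ be the $n$-th root stack of $X(\log\bD)$, let $X_0\subseteq X$ be open, and let $\cZ\to\cR\times_XX_0$ be finite, with a section $s$ over $U\cap X_0$. There is a refinement, with $n$-th root stack $\cR'$, such that $s$ extends to an $\cR$-morphism $\cR'\times_XX_0\to\cZ$.
\end{proposition}

We need a form of the classical principalization of monomial ideals (see for instance \cite{gow}).

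\begin{lemma}
\label{lem:comb}
Let $c\in\Z^r$ be such that the local equations of $\sum c_iD_i$ are integral over $\cO_X$. Then, on some refinement, the transform of $c$ has nonnegative entries.
\end{lemma}

\begin{proof}
Call $(i,j)$ \emph{bad}, of weight $c_i-c_j$, if $c_i>0>c_j$ and $D_i$ meets $D_j$. Choose a bad pair of maximal weight and blow up $D_i\cap D_j$, with exceptional divisor $E$. The new family consists of the disjoint divisors $D_i-E$ and $D_j-E$, the pull-backs of the other $D_l$, and $E$, which has coefficient $c_i+c_j$.

The pair $(i,j)$ is no longer bad, and any new bad pair involves $E$. Suppose that the $l$-th divisor meets $E$ and that $c_i+c_j>0>c_l$. Then $(i,l)$ was bad, and the new weight $c_i+c_j-c_l$ is smaller than $c_i-c_l$. The case $c_l>0>c_i+c_j$ is symmetric. So the number of bad pairs of maximal weight drops, and after finitely many steps there are no bad pairs.

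Now suppose that $c_j<0$ and $z\in D_j$. At $z$ the divisor $\sum c_iD_i$ has an equation $1/g$ with $g\in\fm_z$, and this is not integral over $\cO_{X,z}$. Hence the $D_j$ with $c_j<0$ are empty, and we remove them.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sections}]
Put $f=f_1\cdots f_r$ in each chart. For $a\in\{0,\dots,n-1\}^r$, let $\mathcal{J}_a\subseteq j_*\cO_U$ be the sheaf of sections $g$ such that $gT^a$ is integral over $\cO_X$. Equivalently, $g^n\prod f_i^{a_i}$ is integral. This is a quasi-coherent submodule containing $\cO_X$, and it does not depend on the local equations.

Cover $X_0$ by finitely many affine charts. On each of them, $\cZ$ is given by a finite graded $S$-algebra, and $s$ by a graded homomorphism from this algebra to $S[1/f]=\bigoplus_aA[1/f]T^a$. Choose finitely many homogeneous generators. Their images have the form $gT^a$, with $g$ a local section of $\mathcal{J}_a$. Since $\mathcal{J}_a$ is the filtered union of its coherent submodules, there are coherent sheaves $\cO_X\subseteq\mathcal{I}_a\subseteq\mathcal{J}_a$ containing all these $g$.

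After a $U$-admissible blow-up, $\mathcal{I}_a$ generates $\cO(F_a)$ for an effective Cartier divisor $F_a$ disjoint from $U$. Add the $F_a$ to the family. Locally $\cO(F_a)$ is generated by a section $g$ of $\mathcal{I}_a$, so $\sum a_iD_i-nF_a$ has the equation $g^n\prod f_i^{a_i}$, which is integral. Apply Lemma~\ref{lem:comb} for each $a$ in turn. On the resulting root stack $\cR'$, each divisor $\sum a_i\frac1nD_i-F_a$ is a nonnegative combination of the $\frac1nD'_j$.

The chosen elements $gT^a$ are therefore regular on $\cR'\times_{\cR}\Spec S$, and $s$ extends there. These extensions are unique by schematic density, so they descend and glue.
\end{proof}

\subsection{Extending torsors with an orthogonal frame}

In this subsection the base is $\Spec A$, and $t=\Spec B$ is a torsor over a localization $A_1\supseteq A$. We assume that $\cO(G)$ is free over $A$, so that the regular representation embeds $G$ in $\GL_N$. Let $\epsilon_i$ be the diagonal matrix whose only nonzero entry is a $1$ in position $i$.

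\begin{definition}
A \emph{frame} of $t$ is a morphism $\beta:t\to\GL_N$ such that $\beta(gy)=g\beta(y)$. It is \emph{orthogonal} if the entries of the projectors $\beta\epsilon_i\beta^{-1}\in M_N(B)$ are integral over $A$.
\end{definition}

The equivariant maps $t\to\mathbb{A}^N$ form a projective $A_1$-module $E$ of rank $N$. Through their columns, frames are the same as bases of $E$. In particular they exist when $A_1$ is local.

Assume now that $A$ is noetherian and $A_1=A[1/f]$. We say that $g_1,\dots,g_N\in A[1/f]^\times$ are \emph{weights} for $\beta$ if the following holds. For every $A$-algebra $S$ and every $h=\diag(h_i)$ with $h_i\in S[1/f]^\times$ and $h_i^N\in g_iS^\times$, the entries of $\beta h^{-1}$ and of its inverse are integral over $S$. This property is stable under base change.

\begin{lemma}
\label{lem:weights}
An orthogonal frame has weights, Zariski locally on $\Spec A$.
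\end{lemma}

\begin{proof}
The entries of the projectors generate a finite $A$-subalgebra $B_0\subseteq B$. It is $G$-stable, because the projectors are equivariant for conjugation. Their images in $B_0^N$ are invertible modules, which are free after localizing $A$. Hence $\beta=\gamma d$, with $\gamma\in\GL_N(B_0)$ and $d=\diag(d_i)$, $d_i\in B^\times$. On $G\times t$ we have
$$
d(gy)\,d(y)^{-1}=\gamma(gy)^{-1}\,g\,\gamma(y),
$$
so $d_i(gy)/d_i(y)$ is a unit of $\cO(G)\otimes_AB_0$. Take its norm to $B_0$. Since $G\times t\simeq t\times t$, we obtain $g_i/d_i^N\in B_0^\times$, where $g_i$ is the norm of $d_i$ from $B$ to $A[1/f]$. If $h_i^N\in g_iS^\times$, then $(d_i/h_i)^{\pm N}$ is integral over $S$, and therefore so is $(d_i/h_i)^{\pm1}$.
\end{proof}

\begin{lemma}
\label{lem:extend}
Let $\beta$ be a frame with weights $g_i$.
\begin{enumerate}
\item[$(i)$] For $S$ and $h$ as above, the pull-back of $t$ to $S[1/f]$ extends to a torsor over a finite $S$-subalgebra $S'\subseteq S[1/f]$.
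\item[$(ii)$] Suppose that $X=\Spec A$ has a log structure with sharp chart $P$ and trivial locus $U=\Spec A[1/f]$, and that each $g_i$ lies in $A^\times\cdot P^{\gp}$. Then $t$ extends to a torsor over a stack $\cZ$, finite over $\sqrt[N]{X}$, with $\cZ_U=U$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ The quotient $G\backslash\GL_N$ is affine and of finite type over $A$, and $\GL_N$ is a $G$-torsor over it. The frame $\beta h^{-1}$ induces a morphism $\sigma:\Spec S[1/f]\to G\backslash\GL_N$, along which this torsor pulls back to $t$. Functions on $G\backslash\GL_N$ pull back to polynomials in the entries of $(\beta h^{-1})^{\pm1}$, hence to elements integral over $S$. Let $S'$ be the $S$-algebra they generate. Then $\sigma$ extends to $\Spec S'$.

$(ii)$ Take $S$ as in \eqref{eq:chart} with $n=N$, and take the $h_i$ in $\frac1NP^{\gp}$. The $h_i$ are homogeneous, so $\beta h^{-1}$ is equivariant for an action of $\Delta$ on $\GL_N$ by right multiplication by diagonal matrices. This action commutes with that of $G$. Hence $S'$ is $\Delta$-stable, and the torsor of $(i)$ descends to $\cZ=[\Spec S'/\Delta]$.
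\end{proof}


\section{Tame actions over valuation rings}
\label{sec:val}

Let $V$ be a test ring with fraction field $K$, and write $t_K=\Spec B$. In this section a \emph{model} is a finite flat $V$-scheme with an action of $G$ and with generic fiber $t_K$. Frames are relative to $V\subseteq K$.

Subgroup schemes of finite linearly reductive group schemes are linearly reductive \cite[\S2]{aov}. So a model that maps equivariantly to a tame model is tame. If $t$ is tame at $V$, it is tame at every valuation ring containing $V$, by base change. If $t$ has a tame model $Y$ over $X$, it is tame at every test ring $V$: take the schematic closure of $t_K$ in $Y_V$.

\begin{lemma}
\label{lem:etale}
Models exist. If $V\to V'$ is a local ind-\'etale extension of valuation rings and $t$ is tame at $V'$, then $t$ is tame at $V$.
\end{lemma}

\begin{proof}
Let $\widetilde B$ be the integral closure of $V$ in $B$, let $\rho$ be the coaction, and put $B^+=\rho^{-1}(\cO(G)\otimes_V\widetilde B)$. This is a subalgebra. It is also the largest submodule of $\widetilde B$ that is stable under the finite $V$-algebra $\cO(G)^\vee$. Hence it spans $B$ over $K$ and contains the ring of every model.

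A finite subset of $B^+$ lies in a finite $G$-stable submodule, which generates a finite $G$-stable subalgebra. So $B^+$ is the filtered union of the rings of models. Integral closure commutes with ind-\'etale base change, and therefore so does $B^+$. It follows that a tame model over $V'$ is dominated by $Y_{V'}$ for some model $Y$ over $V$. As $\Spec V'\to\Spec V$ is surjective, $Y$ is tame.
\end{proof}

\begin{proposition}
\label{prop:orth}
The torsor $t$ is tame at $V$ if and only if $t_K$ has an orthogonal frame. In that case, for every frame $\beta$ there is an upper unitriangular $a\in\GL_N(K)$ such that $\beta a$ is orthogonal.
\end{proposition}

\begin{proof}
Let $Y$ be a tame model and $\beta$ a frame. The columns of $\beta$ define an equivariant map from $t_K$ to the scheme $\mathrm{Fl}$ of complete flags in $V^N$. Let $Y'$ be the schematic closure of its graph in $Y\times_V\mathrm{Fl}$. It is $G$-stable, proper and flat over $V$. The fibers of a flat scheme of finite type over a valuation ring have dimension at most that of the generic fiber. So $Y'$ is finite, and it is a tame model.

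On $Y'$ the equivariant bundle $\cO^N$ has a $G$-stable complete flag. Taking invariant global sections is exact \cite[Thm.~3.2]{aov}, so the flag splits equivariantly: $\cO^N=\bigoplus L_i$. Over $K$, the $L_i$ descend to lines $E_i\subseteq E$ such that $E_1+\dots+E_i$ is spanned by the first $i$ columns of $\beta$. Hence the $E_i$ are spanned by the columns of $\beta a$, for some upper unitriangular $a$. The projectors of $\beta a$ are the projectors onto the $L_i$, and their entries lie in the finite $V$-algebra $\cO(Y')$.

Conversely, given an orthogonal frame, adjoin the entries of its projectors to the ring of any model. In the resulting model, the inertia group of a geometric point preserves a decomposition into $N$ lines. So it lies in a torus of $\GL_N$, and is diagonalizable.
\end{proof}

When the Gram--Schmidt process fails over $K$, it fails because one algebraic element cannot be approximated from $K$. The next statement records this in a form that can be specialized.

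\begin{proposition}
\label{prop:obstruction}
Assume that $t$ is wild at $V$. Let $A\subseteq V$ be a subring with fraction field $K$, such that $\Spec V\to X$ factors through $\Spec A$ and $\cO(G_A)$ is free. Let $L/K$ be a finite extension with $t(L)\neq\emptyset$, and let $W$ be a valuation ring of $L$ with $W\cap K=V$.

Then there are a finitely generated $A$-subalgebra $C\subseteq W$, a nonzero $h\in A$ with $\Spec A[1/h]$ mapping to $U$, and elements $\alpha\in C[1/h]$ and $c\in C[1/h]^\times$, such that:
\begin{enumerate}
\item[$(i)$] $\alpha\notin K+cW$.
\item[$(ii)$] Let $\phi:C\to W'$ be a homomorphism to a valuation ring with $\phi(h)\neq0$, and let $K'$ be the fraction field of $\phi(A)$. If $t$ is tame at $W'\cap K'$, then $\phi(\alpha)\in K'+\phi(c)W'$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $\tau\in t(L)$. Since $\mathrm{Fl}(L)=\mathrm{Fl}(W)$, every frame $\beta$ has an Iwasawa decomposition
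$$
\beta(\tau)=\gamma du,
$$
with $\gamma\in\GL_N(W)$, $d=\diag(d_i)$ and $u$ upper unitriangular.

We first show that $u\neq1$. If $u=1$, the projectors of $\beta$ take values in $M_N(W)$ at $\tau$. Extend $W$ to a valuation ring $\overline W$ of $\overline K$. The group $G(\overline K)=G(\overline W)$ acts transitively on $t(\overline K)$, so the entries of the projectors take values in $\overline W$ at all geometric points. Their characteristic polynomials over $K$ then have coefficients in $\overline W\cap K=V$. Thus $\beta$ is orthogonal, which contradicts Proposition~\ref{prop:orth}.

Let $j$ be the index of the first column in which $u$ differs from the identity. Choose $\beta$ and its decomposition so that $j$ is maximal. Suppose that for all $i<j$ we had $u_{ij}=a_i+(d_j/d_i)w_i$ with $a_i\in K$ and $w_i\in W$. Writing $e_{ij}$ for the elementary matrices, put $a=1-\sum_ia_ie_{ij}$ and $\nu=1+\sum_iw_ie_{ij}$. Then
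$$
(\beta a)(\tau)=(\gamma\nu)\,d\,(d^{-1}\nu^{-1}d\,u\,a),
$$
and the first $j$ columns of the last factor are those of the identity. This contradicts the choice of $j$. Hence $(i)$ holds with $\alpha=u_{ij}$ and $c=d_j/d_i$, for some $i<j$.

Choose $C$ and $h$ such that $\gamma\in\GL_N(C)$, the frame $\beta$ is defined over $A[1/h]$, and $\tau$, $d^{\pm1}$, $u$ are defined over $C[1/h]$. In the situation of $(ii)$, apply $\phi$ to these data and omit it from the notation. By Proposition~\ref{prop:orth}, $\beta a$ is orthogonal for some upper unitriangular $a\in\GL_N(K')$. Put $\nu=duad^{-1}$. Evaluating the projectors at $\tau$ and conjugating by $\gamma^{-1}$ gives $\nu\epsilon_j\nu^{-1}\in M_N(W')$. As $\nu$ is unitriangular, this matrix has the same $j$-th column as $\nu$. Therefore $\nu_{ij}=(\alpha+a_{ij})/c$ lies in $W'$.
\end{proof}

Both properties persist if we subtract from $\alpha$ an element of $K$ and multiply $h$ by its denominator.


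\section{Tame covers of an arbitrary base}
\label{sec:general}

\subsection{Proof of Theorem~\ref{thmA}}

The stalks of the characteristic monoid of $X'(\log\bD')$ are free. So $(iv)\Rightarrow(iii)$ follows from the results of \cite{gz} recalled before Lemma~\ref{lem:formal}. The implication $(iii)\Rightarrow(ii)$ is trivial. Test rings lift to $U$-admissible blow-ups, whence $(ii)\Rightarrow(i)$. The last two assertions of the theorem follow by applying Proposition~\ref{prop:sections} to the two stacks of Lemma~\ref{lem:formal}.

It remains to prove $(i)\Rightarrow(iv)$. After blowing up, we may assume that $X\setminus U$ is the support of an effective Cartier divisor $D$.

\begin{lemma}
\label{lem:RZ}
If $t$ is tame at every test ring, then $t$ has orthogonal frames Zariski locally on some $U$-admissible blow-up of $X$.
\end{lemma}

\begin{proof}
Let $\langle X\rangle$ be the inverse limit of the $U$-admissible blow-ups $X'$. This Zariski--Riemann space is quasi-compact and surjects onto each $X'$. Fix $\xi\in\langle X\rangle$, put $A=\varinjlim\cO_{X',\xi}$, and let $f\in A$ be an equation of $D$. It suffices to find an orthogonal frame relative to $A\subseteq A[1/f]$. Indeed, such a frame spreads out to an open subset of some $X'$. Finitely many of these open subsets cover $\langle X\rangle$, and we pass to a common blow-up.

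If $f$ is a unit, every frame is orthogonal. Otherwise put $J=\bigcap_nf^nA$, which is an ideal of $A[1/f]$ not containing $f$. We recall the structure of $A$ (cf.~\cite[Ch.~0, \S8.7]{fk}). Every finitely generated ideal containing a power of $f$ is principal, since it can be blown up. If $a\notin f^nA$, the ideal $(a,f^n)$ of the local ring $A$ must then be generated by $a$. So every element of $A\setminus J$ divides a power of $f$, and of two such elements one divides the other. Hence $A[1/f]$ is local with maximal ideal $J$, the ring $V=A/J$ is a valuation ring of its residue field $K$, and $A$ is the inverse image of $V$.

Now $V$ is a test ring. By Proposition~\ref{prop:orth}, $t_K$ has an orthogonal frame. Lift it to a frame over the local ring $A[1/f]$. The characteristic polynomial over $A[1/f]$ of an entry of a projector reduces modulo $J$ to a polynomial with coefficients in $V$. So it has coefficients in $A$, and the lifted frame is orthogonal.
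\end{proof}

By Lemmas~\ref{lem:RZ} and~\ref{lem:weights}, we may assume that $X$ has a finite affine open cover $(X_\lambda)$ such that $t$ has a frame with weights $g_{\lambda i}$ on $X_\lambda$. For large $m$, the Cartier divisor $\mathrm{div}(g_{\lambda i})+mD$ on $X_\lambda$ is effective and disjoint from $U$. Blow up the schematic closures in $X$ of all these divisors. Their inverse images, together with that of $D$, form an admissible pair. On this pair every weight is locally a unit times a Laurent monomial in the equations of the boundary.

Let $\cR$ be its $N$-th root stack. By Lemma~\ref{lem:extend}\,$(ii)$, over each member of a finite open cover, $t$ extends to a stack which is finite over $\cR$ and isomorphic to it over $U$. By Proposition~\ref{prop:sections}, after a refinement, $t$ extends to the root stack itself over each member of the cover.

On the overlaps, the stacks of isomorphisms between these local extensions are finite and have sections over $U$. After one more refinement these sections extend, again by Proposition~\ref{prop:sections}. They satisfy the cocycle condition by schematic density. We obtain a torsor over the $N$-th root stack of an admissible pair, hence a log flat torsor extending $t$. \qed

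\subsection{The blow-up is necessary}

In both examples we use that, for constant $G$ and normal $X$, the normalization of $X$ in $t$ maps equivariantly to every model.

\begin{example}
\label{ex:cusp}
Let $G=S_3$ act on the plane $Y=\{z_1+z_2+z_3=0\}\subset\mathbb{A}^3_{\mathbb{C}}$. Then $X=Y/G$ is a plane, $Y\to X$ is a tame $G$-cover, and it is a torsor $t$ over the complement $U$ of a cuspidal cubic. The origin of $Y$ is fixed, so every model of $t$ has a point with inertia group $S_3$. This group is not diagonalizable. Hence $t$ has no log flat extension for any fs log structure on $X$ that is trivial on $U$.
\end{example}

\begin{example}
Let $C'\to C$ be a connected \'etale $\Z/p\Z$-cover of an ordinary elliptic curve over an algebraically closed field of characteristic $p$. Let $X$ be a normal affine cone over $C$, let $U$ be the complement of the vertex, and let $t=U\times_CC'$. As $C$ is proper, $t$ extends to a torsor over every test ring. But the normalization of $X$ in $t$ is a cone over $C'$, and its vertex is fixed. So $t$ satisfies the conditions of Theorem~\ref{thmA}, yet has no tame model over $X$ itself.
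\end{example}


\section{Tameness along curves}
\label{sec:curves}

\subsection{Proof of Theorem~\ref{thmB}}

The proof rests on three propositions, which are established in the next three subsections.

\begin{proposition}
\label{prop:purity}
Let $X$ be log regular, and let $t$ be tame at the generic points of $D$. Then $t$ has orthogonal frames \'etale locally on $X$.
\end{proposition}

\begin{proposition}
\label{prop:special}
Let $X$ be an excellent scheme. If $t$ is wild at a branch at $z$, and $z'$ is a specialization of $z$, then $t$ is wild at a branch at $z'$.
\end{proposition}

\begin{proposition}
\label{prop:contact}
Let $X$ be an excellent scheme, and let $\eta$ be a point such that $\cO_{X,\eta}$ is a discrete valuation ring and a test ring at which $t$ is wild. Then $k(\eta)$ has characteristic $p>0$. Every point of some dense open subset of $\overline{\{\eta\}}$ carries a branch at which $t$ is wild and whose order of contact with $\overline{\{\eta\}}$ is at most $1+N/p^2$.
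\end{proposition}

We deduce the theorem. The implication $(i)\Rightarrow(ii)$ is \cite[Cor.~3.4]{gz}. Condition $(ii)$ implies tameness at all test rings, hence $(iii)$, $(iv)$ and $(v)$. Every point specializes to a closed point, so Proposition~\ref{prop:special} gives $(iv)\Rightarrow(iii)$. In a Jacobson scheme every nonempty locally closed subset contains a closed point, so Proposition~\ref{prop:contact} gives $(v)\Rightarrow(iii)$.

Assume $(iii)$. By Proposition~\ref{prop:purity} and Lemma~\ref{lem:weights}, $t$ has frames with weights \'etale locally on $X$. Since $j_*\cO_U^\times=M_X^{\gp}$, Lemma~\ref{lem:extend}\,$(ii)$ applies \'etale locally. By Lemma~\ref{lem:normal}, $t$ extends over $\sqrt[N]{X}$ \'etale locally on $X$. By the same lemma these extensions are unique, so they glue. This proves $(i)$. The uniqueness and the initial property follow from Lemmas~\ref{lem:formal} and~\ref{lem:normal}. \qed

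\subsection{Frames over a log regular base}

We reduce to a regular base by Cox's quotient construction \cite{cox}. There we can use purity for finite flat torsors: over a regular scheme, such a torsor extends across any closed subset of codimension at least $2$ (\cite[Lemme~2]{mb}, \cite{mar}).

\begin{proof}[Proof of Proposition~\ref{prop:purity}]
Orthogonal frames spread out, so we may assume that $X=\Spec A$ is strictly local. Choose a chart $P\to A$, where $P$ is the stalk of $\overline M_X$ at the closed point. Then $U=\Spec A[1/f]$ for an interior element $f$ of $P$. Let $\ell_1,\dots,\ell_r:P\to\N$ be the primitive linear forms defining the facets of $P$. Embed $P$ in $Q=\N^r$ by $(N\ell_1,\dots,N\ell_r)$, so that $Q\cap P^{\gp}=P$.

The scheme $X_Q=\Spec A'$ of \eqref{eq:XQ} is regular. The ring $A'$ is $\Z^r$-graded, with $A'_0=A$. If $T_1,\dots,T_r\in A'$ correspond to the basis of $Q$, the inverse image of $U$ is the locus $T_1\cdots T_r\neq0$.

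Let $\zeta$ be a generic point of the complement of this locus. Exactly one $T_i$ vanishes at $\zeta$, and it is a uniformizer. The stratum of $X_Q$ on which only $T_i$ vanishes is flat over the stratum of $X$ attached to the $i$-th facet, since this map is a base change of a surjective homomorphism of tori. So $\zeta$ lies over a generic point $\eta$ of $D$. By the choice of the embedding, $\cO_{X_Q,\zeta}$ has ramification index $N$ over $\cO_{X,\eta}$. Apply Proposition~\ref{prop:orth}, Lemma~\ref{lem:weights} and Lemma~\ref{lem:extend}\,$(i)$ with base ring $\cO_{X,\eta}$ and with $S=\cO_{X_Q,\zeta}$. As $S$ is normal, the pull-back of $t$ extends over $\zeta$.

By purity, the pull-back of $t$ extends to a torsor $\Spec B'$ over $X_Q$. Extensions over the normal scheme $\mathbf{G}_m^r\times X_Q$ are unique, so the torus action extends too. Thus $B'$ is graded, and so is the projective $A'$-module $E'$ of equivariant maps $\Spec B'\to\mathbb{A}^N$.

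Since $A'_0$ is local, the homogeneous non-units generate a proper ideal of $A'$, which is the unique maximal graded ideal. By the graded Nakayama lemma, $E'$ has a homogeneous basis. This is an equivariant matrix $\gamma\in\GL_N(B')$ with homogeneous columns. Multiply the columns by Laurent monomials in the $T_i$ so as to give them degree zero. The resulting matrix $\beta$ has entries in $B'[1/f]_0=\cO(t)$, so it is a frame of $t$. Its projectors are those of $\gamma$, and have entries in $B'_0$. Finally $B'_0$ is integral over $A$, as one sees by taking the degree zero part of a monic equation over $A'$.
\end{proof}

\subsection{Specializing wild branches}

The reduction to dimension two, and the use of the curves $x=y^e$, are borrowed from the proof of the Key Lemma of \cite{ks}.

\begin{lemma}
\label{lem:dim2}
Let $A$ be an excellent regular local ring of dimension $2$, with regular parameters $x,y$. Let $\Spec A\to X$ send the generic point into $U$. If $t$ is wild at $A_{(x)}$, then for infinitely many $e$ the ring $V_e=A/(x-y^e)$ is a test ring at which $t$ is wild.
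\end{lemma}

\begin{proof}
By Lemma~\ref{lem:etale} we may replace $A$ by its henselization, which is excellent. Let $K$ and $k$ be the fraction field and the residue field of $A$, and let $\kappa$ be the fraction field of $A/(x)$. Let $V\subset A_{(x)}$ be the inverse image of $A/(x)\subset\kappa$. It is a valuation ring with residue field $k$. Its value group is $\Z^2$, ordered lexicographically, with $v(x)=(1,0)$ and $v(y)=(0,1)$. The torsor is wild at $V$. Choose $L$ and $W$, and let $C,h,\alpha,c$ be given by Proposition~\ref{prop:obstruction}. The value group of $W$ lies in $\frac1M\Z^2$ for some $M$.

We claim that $v(\alpha-a)$ attains a maximum for $a\in K$. All these values are less than $v(c)$, so their first coordinate attains a maximum $m$. After translating $\alpha$, it does so at $a=0$. If $m\notin\Z$, then $v(\alpha)$ is the maximum. If $m\in\Z$, let $\kappa'$ be the residue field of the rank one coarsening of $W$. The residue $\bar\alpha\in\kappa'$ of $\alpha/x^m$ does not lie in $\kappa$. Since $A/(x)$ is henselian and excellent, the valuation ring of $\kappa'$ is finite free over it, with a basis containing $1$. So the valuation of $\bar\alpha-\bar a$ is bounded above for $\bar a\in\kappa$, and the claim follows.

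Translate $\alpha$ so that the maximum is attained at $0$. Then $c/\alpha\in\fm_W$, and one of the following holds, with $w\in W^\times$:
\begin{enumerate}
\item[$(a)$] $\alpha^M=x^ry^sw$, with $(r,s)\notin M\Z^2$;
\item[$(b)$] $\alpha=x^ry^sw$, and the residue of $w$ is not in $k$.
\end{enumerate}

Let $A_n$ be the regular local ring obtained by localizing $A[x/y^n]$ at $(x/y^n,y)$. For large $n$, a given nonzero element of $A$ is a monomial in $x,y$ times a unit of $A_n$. Hence $V=\bigcup A_n$. It follows that $W=\bigcup C_n$, where $C_n$ is the integral closure of $A_n$ in $L$, localized at the center of $W$. Fix $n$ such that $C_n$ contains $C$, $w^{\pm1}$ and $c/\alpha$.

For $e>n$ we have $A_n/(x/y^n-y^{e-n})=V_e$. By going-down, a prime of $C_n$ lies over the kernel of $A_n\to V_e$. Thus $A_n\to V_e$ extends to a local homomorphism $\phi:C_n\to W'$, where $W'$ is a valuation ring dominating $V_e$. For almost all $e$ we have $\phi(h)\neq0$. Let $K'$ be the fraction field of $V_e$, and normalize the valuation of $W'$ by $v'(y)=1$.

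In case $(a)$, $v'(\phi(\alpha))=(re+s)/M$, which is not an integer for infinitely many $e$. In case $(b)$, the residue of $\phi(w)$ is not in $k$, because the residue field of $C_n$ embeds over $k$ in those of both $W$ and $W'$. So in either case, for infinitely many $e$,
$$
\phi(\alpha)\notin K'+\phi(\alpha)\fm_{W'}.
$$
As $\phi(c)\in\phi(\alpha)\fm_{W'}$, Proposition~\ref{prop:obstruction}\,$(ii)$ shows that $t$ is wild at $V_e$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:special}]
By induction we may assume that $z'$ is an immediate specialization of $z$. Let $V$ be the wild branch at $z$, defined by the prime $\fq$. Since $X$ is catenary, $R=\cO_{X,z'}/\fq$ has dimension $2$.

By \cite{lip} and embedded resolution of curves, there is a proper birational morphism $\Sigma\to\Spec R$, with $\Sigma$ regular, such that $V$ is the local ring at the generic point of a regular curve on $\Sigma$. Let $A$ be the local ring of $\Sigma$ at a closed point of this curve. It has regular parameters $x,y$ with $V=A_{(x)}$.

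Almost all the primes $(x-y^e)$ lie in the locus where $\Sigma\to\Spec R$ is an isomorphism. For these, $V_e$ birationally dominates a one-dimensional quotient of $R$, so it is a branch at $z'$. We conclude by Lemma~\ref{lem:dim2}.
\end{proof}

\subsection{The order of contact}

\begin{proof}[Proof of Proposition~\ref{prop:contact}]
In residue characteristic zero every model is tame, so $p>0$. Put $R=\cO_{X,\eta}$, with fraction field $K$, residue field $\kappa$ and uniformizer $x$.

We may replace $X$ by an \'etale neighbourhood of $\eta$. Indeed, wildness persists by Lemma~\ref{lem:etale}, and a branch of the neighbourhood is an unramified extension of a branch of $X$. We may therefore assume that some residue field $L$ of $t_K$ remains a field over the strict henselization of $R$. The integral closure $W$ of $R$ in $L$ is then a discrete valuation ring, whose residue field $\kappa'$ is purely inseparable over $\kappa$. Let $\varpi$ be a uniformizer of $W$ and $r$ the ramification index. Then
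\begin{equation}
\label{eq:degree}
r\,[\kappa':\kappa]\leq[L:K]\leq N .
\end{equation}

Apply Proposition~\ref{prop:obstruction} to $V=R$, with $\Spec A$ a small affine neighbourhood of $\eta$. Subtract from $\alpha$ a best approximation in $K$. One exists because the valuation is discrete and $\alpha\notin K+cW$. Then $c/\alpha\in\varpi W$, and one of the following holds, with $u_0\in W^\times$:
\begin{enumerate}
\item[$(a)$] $\alpha=\varpi^mu_0$, with $r\nmid m$;
\item[$(b)$] $\alpha=x^mu_0$, and the residue of $u_0$ is not in $\kappa$.
\end{enumerate}

Shrink $X=\Spec A$ around $\eta$. We may assume that $A$ and $A/(x)$ are regular domains, that $p\in xA$, that $h=x$, and that $C$ is the integral closure of $A$ in $L$. We may also assume that any finitely many given elements of $W$ lie in $C$. In particular $\varpi\in C$, $x\in\varpi^rC^\times$, $u_0\in C^\times$ and $c/\alpha\in\varpi C$.

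Let $z$ be a point of $\Spec A/(x)$. Our branches will be quotients $V'$ of $A_z$ that are discrete valuation rings in which $x\neq0$. For such a $V'$, the map $A\to V'$ extends to $C\to W'$, where $W'$ is a valuation ring dominating $V'$. We omit this map from the notation. We normalize the valuation $v'$ of $W'$ so that a uniformizer of $V'$ has value $1$.

In case $(a)$, choose $V'$ with uniformizer $x$. Then $v'(\alpha)=m/r\notin\Z$ and $v'(c)>v'(\alpha)$. So $t$ is wild at $V'$, by Proposition~\ref{prop:obstruction}\,$(ii)$.

In case $(b)$, tameness at $V'$ would imply that $u_0$ lies in the ring $V'+\varpi W'$. Let $u$ be a power of $u_0$ whose residue satisfies $\bar u\notin\kappa$ and $\bar u^p\in\kappa$. It suffices to find $V'$ such that
\begin{equation}
\label{eq:goal}
u\notin V'+\varpi W' .
\end{equation}
Choose a lift $b\in R$ of $\bar u^p$ with $b\neq u^p$. Shrinking $X$ once more, before choosing $z$, we may write
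$$
u^p=b+\varpi^jw,\qquad b\in A,\quad w\in C^\times,\quad j\geq1.
$$
By excellence we may also assume that $(A/(x))[T]/(T^p-b)$ is regular, since its generic fiber is a field.

If $b(z)$ is not a $p$-th power in $k(z)$, then the residue of $u$ in $W'$ is not in $k(z)$. So \eqref{eq:goal} holds for any $V'$ with uniformizer $x$.

Otherwise write $b=a^p+y$, with $a\in A_z$ and $y\in\fm_z$. The ring $(A_z/(x))[T]/((T-a)^p-y)$ is regular, which forces $y\notin\fm_z^2+(x)$. So $A_z$ has regular parameters $x,y,x_3,\dots,x_n$. Put $s=u-a$. The binomial formula gives
\begin{equation}
\label{eq:s}
s^p=y+\varpi^jw+ps\theta,\qquad\theta\in C\otimes_AA_z .
\end{equation}
For every $V'$ this shows that $v'(s)>0$, and hence that $v'(ps\theta)>v'(x)\geq1$. To obtain \eqref{eq:goal}, it is enough to arrange that
$$
v'(s)<\min(1,v'(\varpi)).
$$

If $j<p$ and $j\leq r$, take $V'=A_z/(y,x_3,\dots,x_n)$. Then $v'(x)=1$ and $v'(\varpi^jw)=j/r\leq1$. By \eqref{eq:s}, $v'(s)=j/(pr)$, which is less than $v'(\varpi)=1/r\leq 1$.

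If $j\geq p$ or $j>r$, put $e=\lfloor r/p\rfloor+1$ and take $V'=A_z/(x-y^e,x_3,\dots,x_n)$. Then $v'(y)=1$, $v'(\varpi)=e/r>1/p$, and $v'(\varpi^jw)=ej/r>1$. By \eqref{eq:s}, $v'(s)=1/p$, as required. Finally $[\kappa':\kappa]\geq p$ in case $(b)$, so \eqref{eq:degree} shows that the order of contact $e$ is at most $1+N/p^2$.
\end{proof}

The following example shows that the bound cannot be lowered.

\begin{example}
\label{ex:sharp}
Let $k$ be algebraically closed of characteristic $p$, and let $m\geq1$. The group scheme
$$
G=\left\{\begin{pmatrix}a&0\\ b&1\end{pmatrix}\;:\;a^{pm}=1,\ b^p=0\right\}\simeq\alpha_p\rtimes\mu_{pm}
$$
has order $N=p^2m$. It acts on $Y=\Spec k[\xi,\zeta]$ by $(\xi,\zeta)\mapsto(a\xi,\zeta+b\xi)$. The functions $x=\xi^{pm}$ and $y=\zeta^p$ are invariant, and make $Y$ finite flat of degree $N$ over $X=\Spec k[x,y]$. The action is free where $\xi\neq0$. So $Y$ restricts to a torsor $t$ over the complement of the line $D=\{x=0\}$.

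Being normal, $Y$ maps equivariantly to every model of $t$. The points with $\xi=0$ are fixed by $G$, which is not linearly reductive. So $t$ has no tame model, and no log flat extension over $X(\log D)$.

Now let $V$ be a branch at a closed point $(0,\zeta_0^p)$ of $D$, with order of contact at most $m$. Put $w=(\zeta-\zeta_0)/\xi$. Then
$$
w^{pm}=(y-\zeta_0^p)^m/x\in V,
$$
and $G$ acts by $w\mapsto(w+b)/a$. So the subalgebra $V[\xi,w]$ of $\cO(t_K)$ defines a model over $V$. At a geometric point where $w$ takes the value $w_0$, the inertia group satisfies $b=(a-1)w_0$, and therefore embeds in $\mu_{pm}$. Hence $t$ is tame at every branch at a closed point whose order of contact is at most $m=N/p^2$.
\end{example}

\subsection{Schemes of dimension at most three}

\begin{proof}[Proof of Corollary~\ref{corC}]
Branches are test rings, so the condition is necessary. Conversely, assume it. By Proposition~\ref{prop:special}, $t$ is tame at all branches, so we may assume that $X$ is affine. Let $V$ be a test ring, and let $Z$ be the reduced closure of the image of its generic point. We may replace $V$ by its intersection with the function field of $Z$.

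By \cite{cp} and \cite{cjs}, there is a proper birational morphism $Z'\to Z$ such that $Z'$ is regular and the inverse image of $X\setminus U$ is supported on a normal crossing divisor, with complement the inverse image of $U$. Consider a branch of $Z'$ at a closed point $z'$ of this divisor. Let $z\in X$ be the image of $z'$, and let $\fq\in U$ be the image of the generic point of the branch. Then $\fq\neq z$ and $k(z')/k(z)$ is finite, so the dimension formula gives $\dim\cO_{X,z}/\fq=1$. Thus the branch contains a branch of $X$, and $t$ is tame at it. At branches through points over $U$, tameness is trivial.

By Theorem~\ref{thmB}, the pull-back of $t$ has a tame model over $Z'$. Since $\Spec V\to Z$ lifts to $Z'$, the torsor $t$ is tame at $V$.
\end{proof}


\begin{thebibliography}{AOV08}

\bibitem[AOV08]{aov} D.~Abramovich, M.~Olsson and A.~Vistoli, \emph{Tame stacks in positive characteristic}, Ann. Inst. Fourier 58 (2008), 1057--1091.

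\bibitem[BoV12]{bov} N.~Borne and A.~Vistoli, \emph{Parabolic sheaves on logarithmic schemes}, Adv. Math. 231 (2012), 1327--1363.

\bibitem[BrV22]{brv} G.~Bresciani and A.~Vistoli, \emph{An arithmetic valuative criterion for proper maps of tame algebraic stacks}, arXiv:2210.03406.

\bibitem[CJS20]{cjs} V.~Cossart, U.~Jannsen and S.~Saito, \emph{Desingularization: invariants and strategy}, Lecture Notes in Math. 2270, Springer, 2020.

\bibitem[CP19]{cp} V.~Cossart and O.~Piltant, \emph{Resolution of singularities of arithmetical threefolds}, J. Algebra 529 (2019), 268--535.

\bibitem[Cox95]{cox} D.~Cox, \emph{The homogeneous coordinate ring of a toric variety}, J. Algebraic Geom. 4 (1995), 17--50.

\bibitem[FK18]{fk} K.~Fujiwara and F.~Kato, \emph{Foundations of rigid geometry I}, European Math. Society, 2018.

\bibitem[GZ24]{gz} J.~Gillibert and H.~Zhao, \emph{Tame stacks and log flat torsors}, arXiv:1203.6870.

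\bibitem[Gow05]{gow} R.~Goward, \emph{A simple algorithm for principalization of monomial ideals}, Trans. Amer. Math. Soc. 357 (2005), 4805--4812.

\bibitem[HT26]{ht} K.~H\"ubner and M.~Temkin, \emph{Largeness of the wild locus}, arXiv:2610.11864.

\bibitem[Jeo25]{jeon} M.~J.~Jeon, \emph{Resolution of indeterminacy of rational maps to proper tame stacks}, arXiv:2506.14969.

\bibitem[Kat94]{kato} K.~Kato, \emph{Toric singularities}, Amer. J. Math. 116 (1994), 1073--1099.

\bibitem[Kat21]{kato2} K.~Kato, \emph{Logarithmic structures of Fontaine--Illusie II}, Tokyo J. Math. 44 (2021), 125--155.

\bibitem[KaS13]{kas} K.~Kato and T.~Saito, \emph{Ramification theory for varieties over a local field}, Publ. Math. IH\'ES 117 (2013), 1--178.

\bibitem[KS10]{ks} M.~Kerz and A.~Schmidt, \emph{On different notions of tameness in arithmetic geometry}, Math. Ann. 346 (2010), 641--668.

\bibitem[Lip78]{lip} J.~Lipman, \emph{Desingularization of two-dimensional schemes}, Ann. of Math. 107 (1978), 151--207.

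\bibitem[Mar16]{mar} A.~Marrama, \emph{A purity theorem for torsors}, ALGANT Master's thesis, 2016.

\bibitem[Meh26a]{meh1} S.~Mehidi, \emph{Log purity, torsors on root stacks and log Nori fundamental group}, arXiv:2603.23697.

\bibitem[Meh26b]{meh2} S.~Mehidi, \emph{A higher-dimensional valuative criterion for proper tame stacks via log geometry}, arXiv:2612.43076.

\bibitem[Moc99]{moc} S.~Mochizuki, \emph{Extending families of curves over log regular schemes}, J. reine angew. Math. 511 (1999), 43--71.

\bibitem[MB85]{mb} L.~Moret-Bailly, \emph{Un th\'eor\`eme de puret\'e pour les familles de courbes lisses}, C. R. Acad. Sci. Paris 300 (1985), 489--492.

\bibitem[Niz06]{niz} W.~Nizio\l, \emph{Toric singularities: log-blow-ups and global resolutions}, J. Algebraic Geom. 15 (2006), 1--29.

\bibitem[RG71]{rg} M.~Raynaud and L.~Gruson, \emph{Crit\`eres de platitude et de projectivit\'e}, Invent. Math. 13 (1971), 1--89.

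\bibitem[Ryd11]{rydh} D.~Rydh, \emph{Compactification of tame Deligne--Mumford stacks}, preprint, 2011.

\bibitem[TV18]{tv} M.~Talpo and A.~Vistoli, \emph{Infinite root stacks and quasi-coherent sheaves on logarithmic schemes}, Proc. London Math. Soc. 116 (2018), 1187--1243.

\end{thebibliography}

\end{document}
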